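# One Context Unification is NP-Complete

Claude

*Autonomous unpublished manuscript*

One context unification extends first-order unification with a single context variable, which may occur many times. The problem is known to be in NP, even for terms compressed with singleton tree grammars, and several subclasses are known to be in P. Whether the whole problem is in P has remained open. We prove that it is NP-complete, already for uncompressed terms over one binary symbol and one constant. We also determine where the hardness comes from: a solution is found in polynomial time whenever some solution gives different values to the arguments of the context variable. As a consequence, an instance of size $n$ with $m$ occurrences of the context variable can be solved in time $m^m n^{\mathcal O(1)}$, and also in time $2^{\mathcal O(\sqrt n\log n)}$. Under the Exponential Time Hypothesis, both exponents are optimal up to the logarithmic factor.

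Categories and Subject Descriptors: F.4.1 [**Theory of computation**]: Mathematical Logic; F.4.2 [**Theory of computation**]: Grammars and Other Rewriting Systems

## 1. INTRODUCTION

Equations between first-order terms can be solved in linear time [Paterson and Wegman 1978]. They cannot express that two terms agree except at one unknown position. *Context unification* adds this ability through context variables, which stand for terms with exactly one hole $[\cdot]$. For example, the equations $F(a)\doteq f(x,b)$ and $F(b)\doteq f(b,y)$ are solved by $F\mapsto f([\cdot],b)$, $x\mapsto a$, $y\mapsto b$. The general problem contains word equations, is NP-hard, and is in PSPACE [Jeż 2014].

Applications often need few context variables, so it is natural to ask what happens when their number is fixed. For matching, where one side of each equation is ground, this restriction removes the hardness. Gascón, Godoy and Schmidt-Schauß [2010a, Theorem 3.19] solve context matching with any fixed number of context variables in polynomial time, even on terms given as dags.

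For unification the answer has been unknown even in the first case. *One context unification* (1CU) allows one context variable $F$ and any number of first-order variables. It arises in interprocedural program analysis [Gulwani and Tiwari 2007], and it is in NP [Gascón et al. 2010b]. The conclusion of [Gascón et al. 2010a] suggested that this remains true for terms compressed with singleton tree grammars (STGs), which was proved by Creus, Gascón and Godoy [2012]. Gascón, Schmidt-Schauß and Tiwari then gave polynomial time algorithms for several classes of instances [2015a], and for all instances with at most two occurrences of $F$ [2015b]. Both papers leave open whether 1CU is in P, and we know of no later progress on the question.

We answer it negatively, unless P = NP. In Section 3 we show that 1CU is NP-hard (Theorem 3.3). Hence context unification is NP-hard for every fixed positive number of context variables, and the polynomial bound for matching does not extend to unification. The reduction uses the injectivity of contexts: the position of the hole can force two arguments of $F$ to be equal, and this equality in turn constrains the remaining part of $F$.

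The rest of the paper shows that such equalities are the only source of hardness. Section 4 develops the technical tools. Section 5 gives a polynomial time algorithm that succeeds whenever some solution keeps the arguments of $F$ distinct (Theorem 5.3). Section 6 derives two algorithms for the general problem.

- The first runs in time $m^mn^{\mathcal O(1)}$, where $m$ is the number of occurrences of $F$ (Theorem 6.1). Thus 1CU is fixed-parameter tractable in $m$.
- The second runs in time $2^{\mathcal O(\sqrt n\log n)}$ (Theorem 6.3).

The reduction shows that, under the Exponential Time Hypothesis, the exponents cannot be lowered to $o(m)$ and $o(\sqrt n)$, respectively.

Some ingredients of the algorithms have predecessors. The periodicity of a context that overlaps itself is a standard tool [Schmidt-Schauß and Schulz 2002; Gascón et al. 2010b]. Following the hole from the root while unifying everything beside it is the approach of [Gascón et al. 2015a; 2015b], where the case of two equations already serves as a subroutine. We do not claim polynomial time for each fixed $m$ as new; the new point is that the degree of the polynomial does not depend on $m$. All our proofs are given in full and do not use those algorithms.

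## 2. PRELIMINARIES

Terms are built from a finite signature, first-order variables, and one unary context variable $F$. The size $|t|$ of a term is its number of symbol occurrences. A *context* $C$ is a term with exactly one hole. We write $C[t]$ for the result of filling the hole with $t$, and $CD$ for composition. A context whose hole is at depth one is a *letter*, and its other arguments are its *side terms*. Every context is uniquely a product of letters.

An instance of 1CU is a finite set of equations. A *solution* $\sigma$ maps first-order variables to ground terms and $F$ to a ground context so that both sides of each equation become equal. We assume that the signature has a constant, so requiring ground values is no restriction. Our upper bounds allow the terms to be given as dags, and the signature to be part of the input with arities in unary.

A *step* is a pair $(f,d)$, where $f$ is a function symbol and $1\le d\le \mathrm{ar}(f)$. A *path* is a sequence of steps, and $\epsilon$ is the empty path. Two paths are *comparable* if one is a prefix of the other. For a ground term $t$ we define $t|_\epsilon=t$ and $f(t_1,\dots,t_k)|_{(f,d)p}=t_d|_p$. If the symbols do not agree, $t|_p$ has the special value $\bot$.

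The path leading to the hole of a context is its *hole path*. The hole path of a solution $\sigma$ is that of $\sigma(F)$, and $\sigma$ *follows* $q$ if $q$ is a prefix of it. We use two elementary facts.

- If $s$ is incomparable with the hole path of $C$, then $C[t]|_s$ does not depend on $t$.
- If $C[t]=D[t']$ and the hole path of $C$ is a prefix of that of $D$, then $C$ is a prefix of $D$.

### 2.1 Flat instances

*Definition* 2.1. A *flat instance* consists of *definitions* $x\doteq f(z_1,\dots,z_k)$ and *rows* $x_i\doteq F(y_i)$, for $1\le i\le m$, where $x$, $z_d$, $x_i$ and $y_i$ are first-order variables, not necessarily distinct. A variable is *defined* if it is the left-hand side of at least one definition. The size of the instance, including the signature, is denoted by $n$.

Any instance is flattened with linear growth by naming each node of its dag and merging the names of the two sides of each equation. Each occurrence of $F$ gives one row. We assume $m\ge1$.

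To *identify* rows $i$ and $j$ means to merge the variable $x_j$ with $x_i$, merge $y_j$ with $y_i$, and delete row $j$. The solutions of the result correspond to the solutions of the original instance with $\sigma(y_i)=\sigma(y_j)$.

For a path $p$, the procedure $\mathtt{Test}(p)$ replaces $F$ by a context with hole path $p$ whose side terms are fresh variables, and applies first-order unification. In time polynomial in $n+|p|$ it finds a solution with hole path $p$, represented as a dag, or reports that there is none. Our algorithms output only solutions found by $\mathtt{Test}$, so they are sound.

## 3. NP-HARDNESS OF ONE CONTEXT UNIFICATION

In this section the signature consists of a binary symbol $f$ and a constant $a$, and terms are not compressed. We write $\langle t_1,\dots,t_k\rangle$ for $f(t_1,f(t_2,\dots f(t_k,a)\dots))$. Two tuples of the same length are equal if and only if their components are equal.

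### 3.1 The intuition behind the reduction

Consider the following equations, where $x,y,z_1,\dots,z_6$ are fresh variables:

$$F(a)\doteq f(z_1,z_2),\qquad
\begin{array}{l}F(s^1)\doteq f(x,z_3),\\ F(t^1)\doteq f(x,z_4),\end{array}\qquad
\begin{array}{l}F(s^2)\doteq f(z_5,y),\\ F(t^2)\doteq f(z_6,y).\end{array}$$

The first equation forbids the empty context. If the hole lies in the left argument, then $x$ is obtained by applying one context to both $s^1$ and $t^1$, so $s^1=t^1$. If it lies in the right argument, then $s^2=t^2$. Thus the first step of the hole path chooses between two first-order equations.

Repeating this with an explicit tree of choices would take exponential space. Instead, we put the next choice *inside the chosen equation*. The equality of the two arguments also binds the variables into which the hole path has just descended, and it binds them to the same terms whichever direction was taken.

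### 3.2 Encoding a sequence of choices

*Definition* 3.1. A *choice system* consists of $k$ pairs of first-order equations $s_j^1\doteq t_j^1$ and $s_j^2\doteq t_j^2$, for $1\le j\le k$. It is *satisfiable* if some ground substitution solves at least one equation of every pair.

Given a choice system, we construct an instance $\Delta$ of 1CU. Its equations are labeled by $0$ and by the triples $(j,d,c)$ with $1\le j\le k$ and $d,c\in\{1,2\}$. For $j\le k$, let $R_j$ consist of $0$ and all triples whose first component is at least $j$. Let $R_{k+1}=\emptyset$.

For $r\in R_j$ take fresh variables $z^1_{r,j}$ and $z^2_{r,j}$, and put $T_{r,j}=f(z^1_{r,j},z^2_{r,j})$. These variables are pairwise distinct with one kind of exception: for every $j$ and $d$,

$$z^d_{(j,d,1),j}\ \text{ and }\ z^d_{(j,d,2),j}\ \text{ are the same variable.}\tag{1}$$

Fix an order on the labels, and define

$$u_0=a,\qquad u_{(j,d,1)}=\big\langle s_j^d,\ (z^d_{r,j})_{r\in R_{j+1}}\big\rangle,\qquad u_{(j,d,2)}=\big\langle t_j^d,\ (T_{r,j+1})_{r\in R_{j+1}}\big\rangle .$$

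The instance is $\Delta=\{F(u_r)\doteq T_{r,1}\mid r\in R_1\}$. It has $4k+1$ occurrences of $F$, and its size exceeds that of the choice system by $\mathcal O(k^2)$.

LEMMA 3.2. *The instance $\Delta$ has a solution if and only if the choice system is satisfiable.*

PROOF. Let $\sigma$ solve $\Delta$. We construct contexts $C_0,C_1,\dots$ such that, for $1\le j\le k$,

$$C_{j-1}[\sigma(u_r)]=\sigma(T_{r,j})\qquad\text{for all } r\in R_j.\tag{2}$$

For $j=1$ take $C_0=\sigma(F)$. Assume (2) for $j$. For $r=0$ it says that $C_{j-1}[a]$ has root $f$, so $C_{j-1}$ is not empty. Let $(f,d)$ be the first step of its hole path, and let $C_j$ be what remains after its first letter. Then $C_j[\sigma(u_r)]=\sigma(z^d_{r,j})$ for all $r\in R_j$.

By (1) and the injectivity of $C_j$, we get $\sigma(u_{(j,d,1)})=\sigma(u_{(j,d,2)})$. The first components give $\sigma(s_j^d)=\sigma(t_j^d)$. The other components give $\sigma(z^d_{r,j})=\sigma(T_{r,j+1})$ for $r\in R_{j+1}$, which yields (2) for $j+1$. Hence $\sigma$ solves one equation of every pair.

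Conversely, let a ground substitution $\sigma$ solve $s_j^{d_j}\doteq t_j^{d_j}$ for every $j$. Let $E_j$ be $f([\cdot],a)$ if $d_j=1$, and $f(a,[\cdot])$ if $d_j=2$. Put $C_j=E_{j+1}\cdots E_k$ and $\sigma(F)=C_0$.

We extend $\sigma$ to the fresh variables label by label: first $0$, and then the triples in decreasing order of their first component. When $r$ is reached, $\sigma(u_r)$ is already defined, since the fresh variables in $u_r$ belong to earlier labels. For every $j$ with $r\in R_j$ set

$$\sigma(z^d_{r,j})=\begin{cases}C_j[\sigma(u_r)]&\text{if } d=d_j,\\ a&\text{otherwise.}\end{cases}$$

This gives (2) for the label $r$.

It remains to check that the two assignments to a shared variable (1) agree. If $d\ne d_j$, both are $a$. If $d=d_j$, it suffices to show $\sigma(u_{(j,d,1)})=\sigma(u_{(j,d,2)})$. The first components agree by the choice of $d_j$. For $r\in R_{j+1}$ we have $\sigma(z^d_{r,j})=C_j[\sigma(u_r)]=\sigma(T_{r,j+1})$, by (2) for the earlier label $r$. So $\sigma$ is well defined, and (2) for $j=1$ says that it solves $\Delta$. □

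### 3.3 Lower bounds

By the sparsification lemma of Impagliazzo, Paturi and Zane [2001], the Exponential Time Hypothesis (ETH) implies that 3-SAT with $c$ clauses cannot be solved in time $2^{o(c)}$.

THEOREM 3.3. *One context unification is NP-hard, even for uncompressed terms over one binary symbol and one constant. Under ETH it can be solved neither in time $2^{o(\sqrt n)}$ nor in time $2^{o(m)}n^{\mathcal O(1)}$.*

PROOF. We reduce from 3-SAT. Put $b=f(a,a)$. Represent a literal $X$ by the equation $X\doteq a$, and a literal $\neg X$ by $X\doteq b$. For a clause whose literals are represented by $e_1,e_2,e_3$, take fresh variables $v,v'$ and the three pairs

$$(e_1,\ v\doteq a),\qquad(e_2,\ v\doteq v'),\qquad(e_3,\ v'\doteq b).$$

The three second equations have no common solution, while any two of them have one. So the choice system is satisfiable if and only if the formula is. From a substitution one reads off a truth assignment by making $X$ true exactly when its value is $a$.

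For $c$ clauses, Lemma 3.2 gives an equivalent instance with $m=12c+1$ and $n=\mathcal O(c^2)$. All three claims follow. □

## 4. PARTIAL HOLE PATHS

From now on the instance is flat. Our algorithms build the hole path step by step. This section describes what a prefix of the hole path forces, and when one prefix can be exchanged for another.

### 4.1 The equalities forced by a path

A *point* is an expression $x\cdot p$, where $x$ is a first-order variable and $p$ is a path. We identify $x$ with $x\cdot\epsilon$. The *value* of $x\cdot p$ under $\sigma$ is $\sigma(x\cdot p)=\sigma(x)|_p$.

*Definition* 4.1. Let $S$ be a set of paths closed under extension. Its *links* are the following pairs of points:

- $\{x\cdot(f,d)p,\ z_d\cdot p\}$, for every definition $x\doteq f(z_1,\dots,z_k)$, every $d$, and every path $p$;
- $\{x_i\cdot s,\ x_j\cdot s\}$, for all rows $i,j$ and every $s\in S$.

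The *congruence of $S$* is the equivalence relation generated by these links. For a path $q$, we write $\approx_q$ for the congruence of the set of paths incomparable with $q$.

A congruence is preserved when the same path is appended to both points. If $e$ is a prefix of $q$, then ${\approx_e}\subseteq{\approx_q}$. If a solution follows $q$, then $\approx_q$-equivalent points have the same value.

*Definition* 4.2. A class of points is *explicit* if it contains a defined variable. Row $i$ is *explicit at $q$* if the $\approx_q$-class of $x_i\cdot q$ is explicit, and *parked at $q$* otherwise. The *anchor* of an explicit row is the least defined variable of that class, in a fixed order.

Rows $i\neq j$ *collide at $q$* if $x_i\cdot q\approx_q x_j\cdot q$. An *overlap at $q$* is a path $w\ne\epsilon$ such that $x_i\cdot q\approx_q x_j\cdot qw$ for some $i,j$, possibly equal. The path $q$ is *free* if there is neither a collision nor an overlap at $q$.

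If rows $i,j$ collide at $q$ and a solution $\sigma$ follows $q$, then $\sigma(y_i)=\sigma(y_j)$, because contexts are injective. We use freeness in the following form:

$$q\text{ is free},\quad x_i\cdot q\approx_q x_j\cdot s,\quad s\text{ is comparable with }q\qquad\Longrightarrow\qquad (j,s)=(i,q).\tag{3}$$

For extensions $s$ of $q$ this is the definition. If $q=sw$ with $w\ne\epsilon$, appending $w$ gives an overlap.

All these notions are computable in time polynomial in $n+|q|$, by the usual folding construction [Stallings 1983]. Start with a graph whose vertices are the variables and the points $x_i\cdot e\gamma$, where $e$ is a proper prefix of $q$ and $\gamma$ is a step. It has an edge labeled $\gamma$ from $x_i\cdot e$ to $x_i\cdot e\gamma$, and an edge labeled $(f,d)$ from $x$ to $z_d$ for each definition. Merge $x_1\cdot e\gamma,\dots,x_m\cdot e\gamma$ whenever $e\gamma$ is incomparable with $q$. Then repeatedly merge the targets of equally labeled edges with a common source.

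Two points are equivalent exactly when reading them in this graph, as far as possible, ends at the same vertex with the same unread suffix. In particular, if there is an overlap, one of polynomial length is found by a reachability test. The same construction handles the set of paths that are incomparable with both of two given paths.

### 4.2 Overlaps

An overlap determines the rest of the hole path, except for its length.

LEMMA 4.3. *Let $w$ be an overlap at $q$, and suppose that some solution follows $q$. Then there is a solution with hole path $qr$, where $r$ is a prefix of $www\cdots$ and $|r|\le4|w|(n+m|q|)$.*

PROOF. Substitute for $F$ a context with hole path $q$ and fresh side variables, followed by $F$, and flatten the result. This gives an instance with $N\le n+m|q|$ equations. The given solution induces a solution $\sigma$ of it. For $C=\sigma(F)$, the overlap gives $C[u]=D[C[u']]$, for some terms $u,u'$ and a context $D$ with hole path $w$.

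We first show that $C$ is a prefix of a power of $D$, by induction on the number of letters of $C$. If the hole path of $C$ were incomparable with $w$, then $C[u']|_w=C[u]|_w=C[u']$, which is impossible. So either $C$ is a prefix of $D$, and we are done, or $C=DC_1$. In the latter case $C_1[u]=D[C_1[u']]$, and the induction hypothesis applies.

Replace $D$ by its primitive root, as a word of letters. Write $D=D_0\cdots D_{d-1}$, with indices taken modulo $d\le|w|$, and $C=D_0\cdots D_{\ell-1}$. It suffices to show that, if $\ell>4dN$, then there is a solution mapping $F$ to $C^-=D_0\cdots D_{\ell-d-1}$.

For a term $t$, let $\lambda_c(t)$ be the largest $\lambda$ such that $t=D_c\cdots D_{c+\lambda-1}[t']$ for some $t'$. Call $t$ *long* if $\lambda_c(t)\ge2d$ for some $c$. A long term properly contains every side term of $D$, so these side terms have no long subterms.

For a long term, $c$ is unique modulo $d$. Indeed, suppose $c$ and $c'$ both qualify and are not congruent. By primitivity there is a least $h<d$ with $D_{c+h}\ne D_{c'+h}$. These two letters are prefixes of the same subterm, so their holes are in different arguments. Then a side term of $D_{c+h}$ contains the letters $D_{c'+h+1},\dots,D_{c'+2d-1}$. These include $D_{c+h}$ itself, which is impossible. We write $\lambda(t)=\lambda_c(t)$, and $t^-$ for $t$ without its first $d$ letters $D_c,\dots,D_{c+d-1}$.

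For a row $x\doteq F(y)$, put $t_h=D_h\cdots D_{\ell-1}[\sigma(y)]$ for $0\le h<\ell$, and $\mu=\lambda_\ell(\sigma(y))$. Choose a residue $b$ modulo $\ell$ that avoids:

- $\lambda(\sigma(x))$, for each defined variable $x$ whose value is long;
- for each row, the numbers $\mu+1,\dots,\mu+2d-1$, and $\lambda(t_h)$ for each long $t_h$ with $h>\ell-2d$.

At most $4dN<\ell$ residues are excluded, so $b$ exists. Call $t$ *marked* if it is long and $\lambda(t)\equiv b \pmod \ell$. Define $\varphi(t)=\varphi(t^-)$ if $t$ is marked. Otherwise define $\varphi(f(t'_1,\dots,t'_k))=f(\varphi(t'_1),\dots,\varphi(t'_k))$.

Values of defined variables are not marked, so $\varphi\circ\sigma$ satisfies all definitions. In a row, $\lambda(t_h)=\ell-h+\mu$ for $h\le\ell-2d$. By the choice of $b$, exactly one $t_h$ is marked, and it has $h\le\ell-2d$. For this term $t_h^-=t_{h+d}$. Since $\varphi$ fixes the side terms of $D$, we obtain $\varphi(\sigma(x))=C^-[\varphi(\sigma(y))]$. Thus $\varphi\circ\sigma$, together with $F\mapsto C^-$, is a solution. □

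### 4.3 Parked rows

A row that is parked at a free path does not interact with the other rows along the rest of the hole path.

LEMMA 4.4. *Let $e$ be free, and let $q$ be an extension of $e$.*

(i) *A row parked at $e$ is parked at $q$, and collides with no row at $q$.*

(ii) *Suppose that every row other than $i$ is parked at $e$. If $z$ is a defined variable and $z\approx_q x_i\cdot q$, then $z\approx_e x_i\cdot q$.*

PROOF. Let row $\rho$ be parked at $e$, and let $W$ be the $\approx_e$-class of $x_\rho\cdot e$. For a path $p$, let $Wp=\{x\cdot rp\mid x\cdot r\in W\}$. We claim that $Wp$ is an $\approx_e$-class.

Its points are equivalent, so it suffices to check that it is closed under links. Consider a link with an end $x\cdot rp$, where $x\cdot r\in W$. We show that the link is obtained by appending $p$ to a link with end $x\cdot r$.

- For a link coming from a definition, this can fail only if $r=\epsilon$ and $x$ is defined. That is excluded because $W$ is not explicit.
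- For a link between rows, $x=x_l$ for some $l$, and $rp$ is incomparable with $e$. If $r$ were comparable with $e$, then (3) would give $r=e$, and $rp$ would extend $e$. So $r$ is incomparable with $e$, as required.

The class $Wp$ is not explicit. By (3), its only point of the form $x_l\cdot ep'$ is $x_\rho\cdot ep$. Call the classes $Wp$, for all parked rows, *private*.

Write $q=er$. The links of $\approx_q$ that are not links of $\approx_e$ join points $x_l\cdot es$ and $x_{l'}\cdot es$, with $s$ incomparable with $r$. None of them has an end in $Wr$. So $Wr$ is also an $\approx_q$-class, which proves (i).

In case (ii), for each such $s$ the new links attach private classes to the class of $x_i\cdot es$, and these private classes receive no other new links. Hence no two non-private classes are merged. The classes of $z$ and $x_i\cdot q$ are not private, which proves (ii). □

### 4.4 Comparing two paths

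Let $q\ne q'$ be free paths of the same length. Let $\sim$ be the congruence of the set of paths incomparable with both of them. It is contained in $\approx_q$ and in $\approx_{q'}$. A row is *common* to $q$ and $q'$ if it is explicit at both, with the same anchor.

LEMMA 4.5. *At most two rows are common to $q$ and $q'$. If two rows are common, they can be named $i$ and $j$, with anchors $a_i$ and $a_j$, so that the following hold.*

(i) *$a_i\sim x_i\cdot q$ and $a_j\sim x_j\cdot q'$, while $a_i\not\sim x_i\cdot q'$ and $a_j\not\sim x_j\cdot q$.*

(ii) *The points $x_j\cdot q$ and $x_i\cdot q'$ lie in the same $\sim$-class $Z$.*

(iii) *If the $\approx_q$-class and the $\approx_{q'}$-class of $a_j$ contain equally many defined variables, then $Z$ is not explicit.*

PROOF. We begin with an observation about an arbitrary point $P$ and row $l$:

($*$) If $P\approx_q x_l\cdot q$, and the $\approx_{q'}$-class of $P$ is larger than its $\sim$-class, then $P\sim x_l\cdot q$.

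Indeed, the $\sim$-class of $P$ contains an end of a link of $\approx_{q'}$ that is not a link of $\sim$. This end has the form $x_{l'}\cdot s$, with $s$ comparable with $q$. It is $\approx_q$-equivalent to $x_l\cdot q$, so it equals $x_l\cdot q$ by (3).

Let $l$ be a common row, with anchor $a_l$. By ($*$), either $a_l\sim x_l\cdot q'$ or $a_l\sim x_l\cdot q$. The second alternative holds for at most one common row. This is because all the points $x_l\cdot q$ are $\approx_{q'}$-equivalent, so two such rows would collide at $q'$. Symmetrically, the first alternative holds for at most one common row. This proves the first claim and (i).

For (ii), take $P=x_i\cdot q'$. Then $P\approx_q x_j\cdot q'\sim a_j\approx_q x_j\cdot q$. The anchor $a_i$ lies in the $\approx_{q'}$-class of $P$ but not in its $\sim$-class. So ($*$) gives $P\sim x_j\cdot q$.

For (iii), ($*$) and $a_j\not\sim x_j\cdot q$ show that the $\approx_{q'}$-class of $a_j$ equals its $\sim$-class. The $\approx_q$-class of $a_j$ contains this $\sim$-class and also the different class $Z$. If the two counts are equal, $Z$ contains no defined variable. □

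### 4.5 Exchanging prefixes of the hole path

Lemma 4.5 will bound the number of paths with three or more explicit rows. With fewer explicit rows there may be exponentially many paths, but they can be exchanged for one another.

LEMMA 4.6. *Let $e$ be free, and let $\sigma$ be a solution that follows $e$.*

(a) *If no row is explicit at $e$, then there is a solution with hole path $e$.*

*For the remaining cases, let $q\ne q'$ be free extensions of $e$ of the same length. Assume that all rows explicit at $e$ are common to $q$ and $q'$, and that $\sigma$ has hole path $qr$ with $r\ne\epsilon$. Assume also one of the following.*

(b) *Exactly one row $i$ is explicit at $e$.*

(c) *Exactly two rows are explicit at $e$. When they are named $i,j$ as in Lemma 4.5, the class $Z$ is not explicit and $|\sigma(y_i)|\le|\sigma(y_j)|$.*

*Then there is a solution $\sigma'$ with hole path $q'r$ such that $\sigma'(y_l)=\sigma(y_l)$ for every row $l$ explicit at $e$.*

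PROOF. We prove (c) and then indicate the changes for (b) and (a).

Let $C$ be the suffix of $\sigma(F)$ with hole path $r$, and put $T_l=C[\sigma(y_l)]$. The points of $Z$ have value $T_j$. All the points $x_l\cdot q'$ are $\approx_q$-equivalent to $x_i\cdot q'\in Z$, so they also have value $T_j$. Hence, for every row $l$,

$$\sigma(x_l)=B\big[\,D[T_l,\,T_j]\,\big].$$

Here $B$ is the prefix of $\sigma(F)$ with hole path $e$, and $D$ is a term with two holes, which are reached by $q$ and by $q'$, in this order. Neither $B$ nor $D$ depends on $l$.

For each row $\rho$ parked at $e$, let $W_\rho$ be the $\approx_e$-class of $x_\rho\cdot e$. Its value $D[T_\rho,T_j]$ contains $T_j$, and properly contains $\sigma(y_\rho)$. Call the points of $Z$ and of the classes $W_\rho$ *special*. No special point is a defined variable. Applying (3) to $q$, $q'$ and $e$ shows that these classes are pairwise disjoint, and gives the following facts.

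1. If $x_l\cdot s\in Z$ and $s$ is comparable with $q$ or $q'$, then $(l,s)$ is $(j,q)$ or $(i,q')$. For all other $s$, membership of $x_l\cdot s$ in $Z$ does not depend on $l$.
2. If $x_l\cdot s\in W_\rho$ and $s$ is comparable with $e$, then $(l,s)=(\rho,e)$. For all other $s$, membership of $x_l\cdot s$ in $W_\rho$ does not depend on $l$.

Let $D'$ be obtained from $D$ by putting $T_i$ at the positions that correspond to points of $Z$, apart from the two holes. By fact 1, these positions are the same in all rows. Let $E$ be the context $D'[T_i,C]$.

For each variable $x$, obtain $\sigma'(x)$ from $\sigma(x)$ as follows. At every minimal path $p$ such that $x\cdot p$ is special, replace the subterm by

$$T_i\quad\text{if }x\cdot p\in Z,\qquad\qquad E[\sigma'(y_\rho)]\quad\text{if }x\cdot p\in W_\rho .$$

This is a valid induction on $|\sigma(x)|$, because $\sigma(y_\rho)$ is smaller than the value of $W_\rho$.

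Consider a definition $x\doteq f(z_1,\dots,z_k)$. The point $x$ is not special, and the linked points $x\cdot(f,d)p$ and $z_d\cdot p$ belong to the same special class or to none. So $\sigma'$ satisfies the definition.

Every special point has a value of size at least $|T_j|>|\sigma(y_j)|\ge|\sigma(y_i)|$. Therefore the values of $y_i$ and $y_j$ are unchanged.

By facts 1 and 2, the replacements turn $B$ into the same context $B'$ in all rows, and

$$\sigma'(x_i)=B'[D'[T_i,T_i]],\qquad \sigma'(x_j)=B'[D'[T_i,T_j]],\qquad \sigma'(x_\rho)=B'[E[\sigma'(y_\rho)]].$$

So $\sigma'(x_l)=B'[E[\sigma'(y_l)]]$ for every row $l$. Setting $\sigma'(F)=B'E$ gives a solution with hole path $q'r$.

In case (b), Lemma 4.4(ii) shows that both $x_i\cdot q$ and $x_i\cdot q'$ are $\approx_e$-equivalent to the common anchor. Hence every point $x_l\cdot q'$ has value $T_i$. The construction above applies with $Z=\emptyset$ and with $T_i$ in place of $T_j$.

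In case (a), we may assume that the hole path of $\sigma$ is longer than $e$. Then $\sigma(y_\rho)$ is again smaller than the value of $W_\rho$. Use the same replacement with $Z=\emptyset$ and $E=[\cdot]$. By fact 2, the result is a solution with $\sigma'(F)=B'$. □

## 5. A PTIME ALGORITHM FOR DISTINCT ARGUMENTS

A solution $\sigma$ is *separating at $q$* if it follows $q$ and the values $\sigma(y_i)$ are pairwise distinct for the rows $i$ explicit at $q$. Given a free path $q_0$, we show how to find a solution in polynomial time whenever there is one that is separating at $q_0$.

### 5.1 Outline of the algorithm

The algorithm is shown in Figure 1. It extends $q_0$ one step at a time, keeping a list of free paths of each length. It halts as soon as a call to $\mathtt{Test}$ succeeds.

```
Examine(q):
   Test(q)
   If there is an overlap at q, take a shortest one, w, and call Test(qr)
      for all prefixes r of www... with |r| <= 4|w|(n + m|q|)

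Search(q_0):
   Examine(q_0)
   L_0 := {q_0} if some row is explicit at q_0, and the empty list otherwise
   For t = 1, ..., n do:
      L_t := empty list
      For each q in L_{t-1} and each step g do:
         Examine(qg)
         If qg is free and some row is explicit at qg Then add qg to L_t
      Prune L_t
```

Fig. 1. The search for a separating solution

All prefixes of a listed path that extend $q_0$ are listed, and hence free. By Lemma 4.4(i), the set of explicit rows can only shrink along them. The *entry* of a listed path $q$ is the shortest of these prefixes that has the same explicit rows as $q$.

The *type* of $q$ consists of its entry and, for each explicit row, its anchor and the number of defined variables in the $\approx_q$-class of that anchor. Pruning works as follows.

- Paths with at least three explicit rows are all kept.
- Among the paths of one type with a single explicit row, one is kept.
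- Among the paths of one type with two explicit rows, one is kept for each of these two rows. To select the path for row $j$, start with all paths of the type. While two different ones remain, name them $q,q'$ so that $a_j\sim x_j\cdot q'$, and discard $q$. This naming is possible by Lemma 4.5(i).

### 5.2 Completeness and complexity

LEMMA 5.1. *If $q_0$ is free and some solution is separating at $q_0$, then $\mathtt{Search}(q_0)$ finds a solution.*

PROOF. Suppose that no test succeeds. We show by induction on $t$ that some solution $\sigma$ is separating at some $q\in L_t$. For $t=0$, Lemma 4.6(a) and the failure of $\mathtt{Test}(q_0)$ show that some row is explicit at $q_0$. So $q_0\in L_0$.

Let $\sigma$ be separating at $q\in L_{t-1}$. Since $\mathtt{Test}(q)$ failed, $\sigma$ follows $q\gamma$ for some step $\gamma$. We check that $q\gamma$ is added to $L_t$.

- There is no collision at $q\gamma$. By Lemma 4.4(i), two colliding rows would be explicit at $q$, and their arguments would have the same value.
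- There is no overlap at $q\gamma$. Otherwise $\mathtt{Examine}(q\gamma)$ would succeed, by Lemma 4.3.
- Some row is explicit at $q\gamma$. Otherwise $\mathtt{Test}(q\gamma)$ would succeed, by Lemma 4.6(a).

By Lemma 4.4(i), $\sigma$ is separating at $q\gamma$.

It remains to consider pruning. Every path added to $L_t$ has been tested, so a solution following it has a strictly longer hole path. If $q\gamma$ has one explicit row, Lemma 4.6(b), applied at its entry, transfers the solution to the path that is kept.

If $q\gamma$ has two explicit rows, let $j$ be one of them for which $|\sigma(y_j)|$ is largest, and consider the selection for row $j$. Whenever the path followed by our current solution is discarded in favor of another, Lemmas 4.5(iii) and 4.6(c) transfer the solution to that other path. The values of the two arguments do not change. So the new solution is still separating, and $j$ is still a largest row. This completes the induction.

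Now take $t=n$. Some row $i$ is explicit at $q\in L_n$, and hence at all $n+1$ prefixes $e$ of $q$ that extend $q_0$. The terms $\sigma(x_i)|_e$ are pairwise different, and each is the value of a defined variable. There are at most $n$ defined variables, a contradiction. □

LEMMA 5.2. *$\mathtt{Search}(q_0)$ runs in time polynomial in $n+|q_0|$.*

PROOF. All operations on a path or a pair of paths take polynomial time, by Section 4.1. So it suffices to bound the sizes of the lists.

To a path with at least three explicit rows, assign its first three explicit rows together with their anchors. By Lemma 4.5, different paths of $L_t$ receive different assignments. So $L_t$ has at most $m^3n^3$ such paths.

The entry of a path with two explicit rows is $q_0$, or a one-step extension of a listed path with at least three explicit rows. There are thus polynomially many entries and types, and at most two paths per type are kept in each list.

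Likewise, the entry of a path with one explicit row is $q_0$, or a one-step extension of a listed path with at least two explicit rows. So there are polynomially many of these paths as well. □

Combining the two lemmas we obtain the following.

THEOREM 5.3. *There is a polynomial time algorithm that outputs only solutions, and that outputs one for every flat instance having a solution $\sigma$ with $\sigma(y_1),\dots,\sigma(y_m)$ pairwise distinct.*

PROOF. Under the hypothesis there is no collision at $\epsilon$. If there is an overlap at $\epsilon$, then $\mathtt{Examine}(\epsilon)$ succeeds by Lemma 4.3. Otherwise $\epsilon$ is free, and Lemmas 5.1 and 5.2 apply to $\mathtt{Search}(\epsilon)$. □

## 6. THE GENERAL PROBLEM

### 6.1 Few occurrences of the context variable

THEOREM 6.1. *One context unification on dags can be solved in time $m^mn^{\mathcal O(1)}$, where $m$ is the number of occurrences of the context variable.*

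PROOF. For each of the at most $m^m$ partitions of the rows, identify the rows within each block and apply Theorem 5.3. If $\sigma$ is a solution, the partition given by $\sigma(y_i)=\sigma(y_j)$ succeeds. □

This algorithm tests only paths of polynomial length, so it also reproves membership in NP [Gascón et al. 2010b]. Creus et al. [2012] show that 1CU is in NP when the input terms are given by an STG. Together with Theorem 3.3, this settles all three representations.

COROLLARY 6.2. *One context unification is NP-complete, whether the terms are written out, represented by dags, or compressed with STGs.*

### 6.2 A subexponential algorithm

The reduction of Section 3 has quadratic size, because every equation must be carried through all the earlier choices. The next proof shows that a cost of this kind is inherent: making two rows collide far from the root uses up many explicit classes.

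THEOREM 6.3. *One context unification on dags can be solved in time $2^{\mathcal O(\sqrt n\log n)}$. For a fixed signature it can be solved in time $2^{\mathcal O(\sqrt{n\log n})}$.*

PROOF. Fix an integer $L\ge1$, and test all paths of length less than $L$. For each path $q$ of length $L$, run the following recursive procedure, allowing recursion depth at most $n/L$.

1. While two rows collide at some prefix of $q$, identify them.
2. If there is an overlap at some prefix $e$ of $q$, call $\mathtt{Examine}(e)$ and return.
3. Otherwise all prefixes of $q$ are free. Call $\mathtt{Search}(q)$. Then, for each pair of rows explicit at $q$, make a recursive call on the instance in which these two rows are identified.

Let $\sigma$ be a solution that follows $q$. It survives the identifications of step 1. If step 2 applies, it succeeds by Lemma 4.3. In step 3, either $\sigma$ is separating at $q$ and $\mathtt{Search}(q)$ succeeds, or $\sigma$ survives in one of the recursive calls. It remains to show that the depth limit does not cut off this branch.

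Let $\kappa\le n$ be the number of explicit $\approx_q$-classes. Identifying two rows maps equivalent points to equivalent points, and maps the defined variables onto the defined variables. So it never increases $\kappa$.

Suppose that step 3 identifies rows $i$ and $j$ with $\sigma(y_i)=\sigma(y_j)$. By Lemma 4.4(i), both rows are explicit at every prefix $e$ of $q$. Hence the $\approx_q$-classes of $x_i\cdot e$ and $x_j\cdot e$ are explicit. They are different, since the rows do not collide at $q$, and the identification merges them. The $L+1$ resulting classes, one for each $e$, are pairwise different, because $\sigma$ gives them different values. Thus $\kappa$ decreases by at least $L+1$, and the branch has depth at most $n/L$.

Each call takes time polynomial in $n+L$ and makes at most $n^2$ recursive calls. If there are $g\le n$ steps, the total time is $(g+1)^L\,n^{2n/L}\,(n+L)^{\mathcal O(1)}$. Take $L=\lceil\sqrt n\,\rceil$ in general, and $L=\lceil\sqrt{n\log n}\,\rceil$ when $g$ is a constant. □

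## 7. CONCLUSION AND FURTHER WORK

One context variable suffices to make unification NP-complete, although matching on dags is polynomial for any fixed number of context variables. The hardness lies entirely in deciding which arguments of the context variable are equal: once these equalities are known, a solution is found in polynomial time. Under ETH, the exponents of our two general algorithms are optimal up to a logarithmic factor.

Several questions remain. The first is to remove the logarithmic factors. The second is whether Theorems 5.3 and 6.1 extend from dags to STGs, where a single rule can hide exponentially many steps of the hole path. Finally, Theorem 3.3 gives NP-hardness for every fixed positive number of context variables, but we have not proved a matching upper bound for two or more. The difficulty is that different context variables can overlap each other without becoming periodic, so Lemma 4.3 has no direct analogue.
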